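\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Nonsmoothable limits in nonnegative curvature]{Nonsmoothable limits of manifolds with nonnegative sectional and positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq9$ we construct metrics with $\sec\geq0$ and $\Ric\geq1$ on a closed $(n+3)$-manifold that collapse to a topological $n$-manifold with no smooth structure. The limit is simply connected for $n\geq11$. In every odd dimension $n\geq9$ there are infinitely many examples in which the sources are locally symmetric and the limit is a spherical orbifold. The obstruction comes from a second Pontryagin class with denominator $7$. We also obtain limits with nonzero Kirby--Siebenmann class under $\sec\geq-1$ and an arbitrarily large lower Ricci bound.
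\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that closed Riemannian manifolds of a fixed dimension, with a common lower bound on sectional curvature, converge in the Gromov--Hausdorff sense to a compact space $X$. If there is no collapse, Perelman's stability theorem shows that $X$ is homeomorphic to a smooth manifold \cite{Kap}. Ge and Qian recently proved that this can fail under collapse, even if $X$ is a topological manifold. By \cite[Theorem 1.1]{GQ}, there is a constant $c>0$ such that, for each $n\geq6$, a simply connected $(n+3)$-manifold collapses with $\sec\geq-1$ and $\Ric\geq c$ to a simply connected $n$-manifold whose Kirby--Siebenmann class $\ks\in H^4(\,\cdot\,;\Z/2)$ is nonzero. Their sectional bound is negative, and $c$ is whatever their construction provides. Our main result is that negative curvature is not needed for a limit to be nonsmoothable.

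Throughout, a topological manifold is \emph{smoothable} if it is homeomorphic to a smooth manifold. We write $S^d(t)$ for the round sphere of radius $t$, $S(V)$ for the unit sphere of $V$, and $\mu_r$ for the $r$-th roots of unity in $T=U(1)$. The binary icosahedral group is $I^*\subset SU(2)$, and $P^3=I^*\backslash S^3$ is the Poincar\'e sphere.

\begin{theorem}\label{thm:main}
For every $n\geq9$ there are a closed smooth manifold $M^{n+3}$ and metrics $g_t$, $0<t\leq1$, satisfying
\[
\sec(g_t)\geq0,\qquad \Ric(g_t)\geq g_t,
\]
such that $(M^{n+3},g_t)$ converges in the Gromov--Hausdorff sense, as $t\to0$, to a closed topological manifold $X^n$ that is not smoothable. For $n\geq11$ the limit $X^n$ is simply connected.
\end{theorem}

The condition $\sec\geq0$ is scale invariant, so the Ricci bound can be any prescribed positive number. In odd dimensions the curvature conditions can be made much stronger, and the examples are completely explicit.

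\begin{theorem}\label{thm:lens}
Let $n=2m+3\geq9$, and let $r$ be a multiple of $7$ that is prime to $30$. Let $\Gamma=I^*\times\mu_r$ act on $\C^2\oplus\C^m$, with $I^*$ acting on the first summand and $\mu_r$ by scalars, and on $S^3\subset\C^2$ by restriction. The spherical orbifold $X_r^n=\Gamma\backslash S^n$, which has curvature at least $1$, is a closed topological manifold with fundamental group $\Z/r$. It admits a PL structure but is not smoothable. As $t\to0$, it is the Gromov--Hausdorff limit of the locally symmetric manifolds
\[
\Gamma\backslash\bigl(S^n(1)\times S^3(t)\bigr),
\]
which have nonnegative curvature operator and, for small $t$, satisfy $\Ric\geq n-1$.
\end{theorem}

Every PL manifold of dimension at most $7$ is smoothable. Hence, for limits that admit a PL structure, $n=8$ is the only dimension that Theorem~\ref{thm:main} leaves open.

The Kirby--Siebenmann class plays no role in these two theorems. A different construction shows that it can be nonzero however large the Ricci bound is relative to the sectional bound.

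\begin{theorem}\label{thm:ks}
For $n=11$ and for every $n\geq13$ there are a closed topological manifold $X^n$ with $\ks(X^n)\neq0$ and a closed smooth manifold $M^{n+6}$ with the following property. For every $c>0$ there are metrics $g_j$ on $M^{n+6}$ with
\[
\sec(g_j)\geq-1,\qquad\Ric(g_j)\geq c\,g_j,
\]
that converge in the Gromov--Hausdorff sense to an Alexandrov space homeomorphic to $X^n$.
\end{theorem}

These results strengthen the curvature bounds of \cite[Theorem 1.1]{GQ}, but they do not contain that theorem. Our sources are not simply connected, our dimensions start higher, and in Theorem~\ref{thm:ks} the codimension is six and the limit is not simply connected. We do not know whether a limit of manifolds with $\sec\geq0$ can have $\ks\neq0$, or whether the sources in Theorem~\ref{thm:main} can be simply connected.

Lange determined which orbifolds are topological manifolds \cite{Lan}. Galaz-Garc\'ia and Zarei studied cohomogeneity one manifolds with Poincar\'e links. They proved that the simply connected ones are smoothable up to dimension $7$, in one case by computing a first Pontryagin class from signatures \cite{GZa}. The spaces $X_r^n$ are fake lens spaces; for the classification of these, and for the classical join construction, see \cite{BPW} and \cite[Chapter 14]{Wall}. From \cite{GQ} we take the device of desingularizing $I^*\backslash\C^2$ by an $S^3$-fibre, and the del Pezzo surface of Section~\ref{sec:obstruction}, which we use only for a computation. The metric in Theorem~\ref{thm:ks} uses Cheeger's gluing \cite{Che}, the idea of first enlarging the orbits, as in \cite{GZi}, and the shrinking of fibres \cite{FY,SW}. Almost nonnegative curvature on smooth cohomogeneity one manifolds is due to Schwachh\"ofer and Tuschmann \cite{ST}.

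The new ingredient in Theorems~\ref{thm:main} and~\ref{thm:lens} is the circle action on the cone $C=I^*\backslash\C^2$. By the double suspension theorem, $C\times\R$ is Euclidean space, so this action defines a topological bundle over $\CP^\infty$. Its second Pontryagin class turns out to be $29340/7$ times a generator. Twisting $C$ by the circle therefore obstructs smoothing at the prime $7$, and the twisting can be done inside quotients of products of round spheres. Theorem~\ref{thm:ks} rests instead on the outer automorphism of $I^*$.

Section~\ref{sec:quotients} constructs the collapsing metrics, and Section~\ref{sec:obstruction} computes the obstruction. Theorems~\ref{thm:main} and~\ref{thm:lens} are proved in Section~\ref{sec:examples}, and Theorem~\ref{thm:ks} in Section~\ref{sec:ks}.

\section{Sphere quotients and collapsing metrics}\label{sec:quotients}

The double suspension theorem \cite{Can,Edw} gives homeomorphisms
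\begin{equation}\label{eq:double}
C\times\R\cong\R^5,\qquad P^3*S^k\cong S^{k+4}\quad(k\geq1).
\end{equation}
Put $\widehat I=I^*\cdot U(1)\subset U(2)$. The determinant $\widehat I\to T$ is onto with kernel $I^*$, so $T$ acts on $C$ and on $P^3$; an element $\lambda$ acts as the scalar $\sqrt\lambda$. Klein's invariants, of degrees $12,20,30$, identify this action with
\begin{equation}\label{eq:klein}
C=\{(y,z,w)\in\C^3:w^2+z^3+y^5=0\},\qquad
\lambda\cdot(y,z,w)=(\lambda^6y,\lambda^{10}z,\lambda^{15}w).
\end{equation}
The isotropy groups on $P^3$ thus have order $1$, $2$, $3$ or $5$. In particular, $\mu_r$ acts freely on $P^3$ when $r$ is prime to $30$.

Let $A$ be a compact abelian Lie group of dimension at most one, let $\chi:A\to T$ be a character, and let $V\neq0$ and $W$ be orthogonal representations of $A$. We require $W=0$ or $\dim_\R W\geq4$. If $W=0$, every factor $S(W)$ or $W\setminus0$ below is omitted. Set
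\[
\Gamma=\{(g,a)\in\widehat I\times A:\det g=\chi(a)\},\qquad
N=S(\C^2\oplus V)\times S(W).
\]
The group $\Gamma$ is an extension of $A$ by $I^*$, and it acts isometrically on $N$ and on $S^3\subset\C^2$. We have $I^*\backslash N=Z\times S(W)$, where $Z=P^3*S(V)$ and $A$ acts on $P^3$ through $\chi$. We call $(A,\chi,V,W)$ \emph{admissible} if $A$ acts freely on $Z\times S(W)$ and $n=\dim N-\dim A$ is at least $5$.

\begin{proposition}\label{prop:collapse}
For admissible data, $X^n=\Gamma\backslash N$ is a closed topological manifold. The group $\Gamma$ acts freely on $N\times S^3(t)$, and for $0<t\leq1$ the quotient $(M^{n+3},g_t)$ satisfies
\[
\sec(g_t)\geq0,\qquad\Ric(g_t)\geq g_t,\qquad d_{\mathrm{GH}}\bigl((M,g_t),X\bigr)\leq\pi t.
\]
\end{proposition}

\begin{proof}
By admissibility, all isotropy groups of $\Gamma$ on $N$ lie in $I^*$. They equal $I^*$ where the $\C^2$-coordinate vanishes and are trivial elsewhere. The identity component of $\Gamma$ is central, so the slice representation of $I^*$ is $\C^2\oplus\R^{n-4}$. Thus $X$ is locally $\R^n$ or $C\times\R^{n-4}$, and it is a manifold by \eqref{eq:double}. Since $I^*$ acts freely on $S^3$, the action on $N\times S^3$ is free.

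The product $N\times S^3(t)$ is made of round spheres of dimensions $d_i\geq3$ and curvatures $\kappa_i\geq1$. O'Neill's formula gives $\sec(g_t)\geq0$. Let $e=(e_i)$ be a horizontal unit vector. There is at most one vertical direction, and the plane it spans with $e$ has curvature at most $\sum\kappa_i|e_i|^2$. Hence O'Neill's formula also gives
\[
\Ric_{g_t}(e,e)\geq\sum(d_i-1)\kappa_i|e_i|^2-\sum\kappa_i|e_i|^2\geq1.
\]
Finally, the projection $M\to X$ is onto and changes distances by at most the diameter $\pi t$ of $S^3(t)$.
\end{proof}

\section{An obstruction at the prime seven}\label{sec:obstruction}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Stable topological microbundles are classified by $B\Top$. They have rational Pontryagin classes, which extend those of vector bundles and obey the Whitney formula. The signature theorem holds for closed oriented topological manifolds, with $\cL_1=p_1/3$ and $\cL_2=(7p_2-p_1^2)/45$. See \cite{KS,Kahn}.
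\item[(F2)] There is a fibration $BO\to B\Top\to B(\Top/O)$ of infinite loop spaces, for the Whitney sum structures \cite{BV}. In degrees at most $7$, the only nonzero homotopy groups of $\Top/O$ are $\pi_3=\Z/2$ and $\pi_7=\Z/28$; see \cite[Essay V]{KS} and \cite{KM}.
\end{enumerate}

Let $A$ be a compact abelian Lie group, and let $Y$ be an $A$-space such that $U=Y\times\R^k$ is a topological manifold for some $k$. Write $Y_A=EA\times_AY$. The tangent microbundle $U\to U\times U\to U$ is equivariant, and its Borel construction is a microbundle over $U_A\simeq Y_A$. Denote its stable class by $\tau_A(Y)$. This class is independent of $k$ and additive under products. It is compatible with restriction to invariant open sets and with homomorphisms into $A$. For a representation it is the associated vector bundle.

\begin{lemma}\label{lem:tangent}
If $A$ acts freely on $Y$ and $B=A\backslash Y$ is a topological manifold, then $\tau_A(Y)$ corresponds under $Y_A\simeq B$ to the stable tangent microbundle of $B$.
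\end{lemma}

\begin{proof}
The map $Y\to B$ is a principal bundle, so $Y$ is a manifold, and $\tau_A(Y)$ is pulled back from the microbundle $B\to A\backslash(Y\times Y)\to B$. As $A$ is abelian, $A\backslash(Y\times Y)\to B\times B$ is a principal $A$-bundle. It has the section $[y,y]$ over the diagonal, and this section extends to a neighbourhood of the diagonal. The resulting trivialization identifies our microbundle with the sum of the tangent microbundle of $B$ and a trivial bundle of rank $\dim A$.
\end{proof}

The cone $C$ contracts equivariantly to its vertex. We can therefore regard
\[
\xi=\tau_T(C)
\]
as a stable microbundle over $BT=\CP^\infty$. Let $u$ generate $H^2(\CP^\infty;\Z)$.

\begin{lemma}\label{lem:pontryagin}
We have $p_1(\xi)=181\,u^2$ and $p_2(\xi)=\frac{29340}{7}\,u^4$. In particular, $p_2(\xi)$ is not integral at $7$.
\end{lemma}

\begin{proof}
We compactify \eqref{eq:klein} by the surface used in \cite[Section 3]{GQ}, equipped with a circle action:
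\begin{gather*}
Q=\{w^2+z^3+xy^5=0\}\subset\mathbb P(1,1,2,3),\\
\lambda\cdot[x:y:z:w]=[x:\lambda^6y:\lambda^{10}z:\lambda^{15}w].
\end{gather*}
Its only singular point is $v=[1:0:0:0]$, and the chart $x\neq0$ is equivariantly $C$. The set $y\neq0$ is a copy of $\C^2$, and its complement is a cuspidal curve homeomorphic to $S^2$. So $Q$ has the homology of $\CP^2$. Being projective, it has signature $1$.

There are two more fixed points. At $q_1=[0:1:0:0]$, the coordinates $z/y^2$ and $w/y^3$ have weights $-2$ and $-3$. At $q_2=[0:0:-1:1]$, the coordinates $xz/w$ and $yz/w$ have weights $-5$ and $1$. At $v$ the orbifold group has order $120$ and both weights are $\frac12$. The localization formula for orbifolds \cite[Theorem 2.1]{Mei} expresses integration over the fibre of $Q_T\to BT$ as
\begin{equation}\label{eq:localization}
\int_Q\alpha=\frac{\alpha|_v}{30u^2}+\frac{\alpha|_{q_1}}{6u^2}-\frac{\alpha|_{q_2}}{5u^2},
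\qquad\alpha\in H^*(Q_T;\mathbb Q).
\end{equation}
(As a check, the right side vanishes for $\alpha=1$.)

Let $\tau=\tau_T(Q)$, and write $\int_Q\cL_1(\tau)=a$ and $\int_Q\cL_2(\tau)=bu^2$ with $a,b\in\mathbb Q$. By \eqref{eq:double}, both $Q\times\CP^2$ and the $Q$-bundle $Q'=T\backslash(Q\times S^5)$ over $\CP^2$ are closed topological $8$-manifolds. The first has signature $1$, so the signature theorem gives $a=1$.

The second also has signature $1$. Indeed, by the Leray--Hirsch theorem, $H^4(Q';\mathbb Q)$ has a basis $u^2,uh,h^2$, where $h$ restricts to a generator of $H^2(Q;\mathbb Q)$. The class $u^2$ is isotropic, its orthogonal complement is spanned by $u^2$ and $uh$, and $(uh)^2>0$. Apply Lemma~\ref{lem:tangent} to $Q\times(\C^3\setminus0)$. It shows that the total $\cL$-class of $Q'$ is $\cL(\tau)(1+u^2)$. Hence $a+b=1$, and $b=0$.

For the representation with weights $k,l$ we have
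\[
\cL_1=\frac{k^2+l^2}{3}\,u^2,\qquad\cL_2=\frac{7k^2l^2-(k^2+l^2)^2}{45}\,u^4.
\]
Since $\tau|_v=\xi$, formula \eqref{eq:localization} now gives
\begin{align*}
\cL_1(\xi)&=\Bigl(30-5\cdot\frac{13}{3}+6\cdot\frac{26}{3}\Bigr)u^2=\frac{181}{3}\,u^2,\\
\cL_2(\xi)&=\Bigl(-5\cdot\frac{83}{45}-6\cdot\frac{501}{45}\Bigr)u^4=-\frac{3421}{45}\,u^4.
\end{align*}
Thus $p_1(\xi)=181u^2$ and $7p_2(\xi)=(181^2-3421)u^4=29340\,u^4$. Finally, $29340=7\cdot4191+3$.
\end{proof}

By (F2), the localization of $B(\Top/O)$ at $7$ is $7$-connected, with $\pi_8=\Z/7$. Its fundamental class pulls back to a class
\[
\theta\in H^8(B\Top;\Z/7).
\]
The fundamental class is primitive, so $\theta$ is additive under Whitney sums. It vanishes on vector bundles, and hence on the tangent microbundle of every smoothable manifold.

\begin{lemma}\label{lem:theta}
We have $\theta(\xi)=\epsilon\,u^4$ for some nonzero $\epsilon\in\Z/7$.
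\end{lemma}

\begin{proof}
The group $[\CP^4,B(\Top/O)]$ is finite, and the fundamental class identifies its $7$-primary part with $H^8(\CP^4;\Z/7)$. Suppose that $\theta(\xi)=0$. Then the image of $\xi|_{\CP^4}$ in this group has order $k$ prime to $7$. By (F2), $k\xi|_{\CP^4}$ is stably a vector bundle. So
\[
p_2(k\xi)=k\,p_2(\xi)+\binom k2p_1(\xi)^2
\]
is integral on $\CP^4$, contrary to Lemma~\ref{lem:pontryagin}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(A,\chi,V,W)$ be admissible, and let $f:X\to BA$ classify the principal bundle $Z\times S(W)\to X$. If $f^*c_1(\chi)^4\neq0$ in $H^8(X;\Z/7)$, then $X$ is not smoothable.
\end{proposition}

\begin{proof}
The set $\bigl((C\times V)\setminus0\bigr)\times(W\setminus0)$ is the product of $Z\times S(W)$ with a Euclidean space on which $A$ acts trivially. It is open and invariant in $C\times V\times W$, which contracts equivariantly to the origin. By Lemma~\ref{lem:tangent}, the stable tangent microbundle of $X$ is therefore
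\[
f^*\bigl((B\chi)^*\xi\oplus V_A\oplus W_A\bigr).
\]
Since $V_A$ and $W_A$ are vector bundles, Lemma~\ref{lem:theta} gives $\theta(X)=\epsilon f^*c_1(\chi)^4\neq0$.
\end{proof}

\section{Fake lens spaces and simply connected limits}\label{sec:examples}

Cohomology in this section has coefficients in $\Z/7$ unless we say otherwise. We write $\C_k$ for the representation $\zeta\mapsto\zeta^k$ of a subgroup of $T$, and $\C_{k,l}$ for the representation $(\zeta,\zeta')\mapsto\zeta^k\zeta'^l$ of a subgroup of $T^2$. If $\chi=\psi^2$ for a character $\psi$, then $\Gamma\cong I^*\times A$, with $A$ acting on $\C^2$ by the scalar $\psi$. In that case $A$ itself acts on $N$, and there is a natural map $A\backslash N\to X$.

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Take
\[
A=\mu_r,\qquad\chi(\zeta)=\zeta^2,\qquad V=\C_1^{\,m},\qquad W=0.
\]
This gives the group $\Gamma$ of the statement. The group $A$ acts freely on $P^3$ and on $S(V)$, hence on their join $Z$, so the data are admissible. By \eqref{eq:double}, $Z\cong S^n$. Thus $\pi_1(X_r^n)=\Z/r$. As $r$ is odd, $H^4(X_r^n;\Z/2)=0$. So the Kirby--Siebenmann class vanishes, and $X_r^n$ admits a PL structure \cite{KS}.

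The class $f^*c_1(\chi)$ pulls back to a generator of $H^2$ of the standard lens space $\mu_r\backslash S^n$. Its fourth power is nonzero, because $7$ divides $r$ and $n\geq9$. By Proposition~\ref{prop:criterion}, $X_r^n$ is not smoothable.

Proposition~\ref{prop:collapse} gives the convergence. The sources are locally isometric to $S^n(1)\times S^3(t)$, so they have nonnegative curvature operator and satisfy $\Ric\geq\min\{n-1,2t^{-2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:collapse} and~\ref{prop:criterion}, it is enough to find admissible data in each dimension with $f^*c_1(\chi)^4\neq0$, and to check the fundamental group. The preceding proof covers $n=9$.

\smallskip
\emph{The case $n=10$.} Take
\[
A=\mu_7\times\mu_7,\qquad\chi(\zeta,\zeta')=\zeta^2,\qquad V=\C_{0,1},\qquad W=\C_{1,1}^{\,3}.
\]
An element with a fixed point in $Z$ has $\zeta=1$ or $\zeta'=1$. An element with a fixed point in $S(W)$ has $\zeta\zeta'=1$. So the data are admissible.

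Write $H^*(BA)=(\Z/7)[\alpha,\beta]\otimes\Lambda$, where $\alpha=c_1(\C_{1,0})$, $\beta=c_1(\C_{0,1})$, and $\Lambda$ is an exterior algebra. The two factors of $N=S^5\times S^5$ have Euler classes $\alpha^2\beta$ and $(\alpha+\beta)^3$. By the two Gysin sequences, the kernel of $H^8(BA)\to H^8(A\backslash N)$ lies in the ideal that these classes generate. If $\alpha^4$ were in this ideal, then setting the exterior generators to zero would give
\[
\alpha^4=\alpha^2\beta\,\ell_1+(\alpha+\beta)^3\ell_2
\]
with linear forms $\ell_1,\ell_2$. Then $\alpha^2$ would divide $\ell_2$, so $\ell_2=0$, and $\beta$ would divide $\alpha^4$. This is absurd. Hence $c_1(\chi)^4=16\alpha^4$ is nonzero on $A\backslash N$, and therefore on $X$.

\smallskip
\emph{The case $n=11$.} Take
\[
A=T,\qquad\chi=\mathrm{id},\qquad V=\C_1^{\,3},\qquad W=\C_1\oplus\C_7.
\]
The isotropy groups on $S(W)$ lie in $\mu_7$, which acts freely on $Z\cong S^9$. So the data are admissible. The map $f$ factors as
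\[
X\simeq(Z\times S(W))_T\longrightarrow S(W)_T\longrightarrow BT.
\]
The second map is injective in cohomology, because the Euler class $7u^2$ of $W$ vanishes modulo $7$. The first has fibre $S^9$, so it is injective on $H^8$. Hence $f^*u^4\neq0$.

\smallskip
\emph{The case $n\geq12$.} Take
\[
A=T,\qquad\chi=\mathrm{id},\qquad V=\R^{n-11}\ \text{(trivial action)},\qquad W=\C_1^{\,5}.
\]
The action on $S(W)=S^9$ is free, and $X$ is a $Z$-bundle over $\CP^4$, with $\dim Z=n-8$. A point of $S(V)\subset Z$ is fixed by $T$ and gives a section. Hence $f^*u^4\neq0$.

\smallskip
In the last two cases, $Z$ is simply connected, since it is the join of a connected space with a nonempty one. So $X$ is the base of a circle bundle whose total space $Z\times S(W)$ is simply connected, and $\pi_1(X)=0$.
\end{proof}

\section{Limits with nonzero Kirby--Siebenmann class}\label{sec:ks}

Let $G=Sp(2)$, and let $K\subset G$ be the image of $SU(2)$ under its irreducible representation on $\C^4=\HH^2$. The weights of this representation are $\pm1,\pm3$. We identify $K$ with the unit quaternions, so that $I^*\subset K$.

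The double cover $G\to SO(5)$ sends $I^*$ to $A_5$, acting by its irreducible five-dimensional representation. This representation extends to $S_5$ in such a way that all involutions have trace $1$ and the $4$-cycles have trace $-1$. The extension takes values in $SO(5)$. Let $J\subset G$ be the preimage of $S_5$; it contains $I^*$ with index two.

\begin{lemma}\label{lem:link}
The natural map $K/I^*\to G/J$ is zero on $H_3(\,\cdot\,;\Z/2)$.
\end{lemma}

\begin{proof}
Choose Sylow $2$-subgroups $Q_8\subset I^*$ and $D\subset J$ with $Q_8\subset D$. Each involution of $S_5$ is a rotation by $\pi$ in one plane, so its lifts have order four. Thus $-1$ is the only involution in $D$, and $D$ is the generalized quaternion group of order $16$. Write $D=\langle s,j\rangle$, where $s$ has order eight and $Q_8=\langle s^2,j\rangle$. Choose $s'\in K$ with $s'^2=s^2$, and put $D'=\langle s',j\rangle\subset K$. There is an isomorphism $\phi:D'\to D$ with $\phi(s')=s$ that is the identity on $Q_8$.

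In $SO(5)$, the elements of order four in the images of $D$ and $D'$ have trace $-1$. So every nontrivial element of these images has $-1$ as an eigenvalue. The lifts of a rotation with angles $\vartheta_1,\vartheta_2$ have trace $\pm4\cos(\vartheta_1/2)\cos(\vartheta_2/2)$ on $\C^4$. Hence all elements of $D$ and $D'$ other than $\pm1$ have trace zero on $\C^4$. The inclusion of $D'$ and the homomorphism $\phi$ thus have the same character, so $\phi$ is conjugation by some $b\in G$.

This element centralizes $Q_8$. The $Q_8$-module $\HH^2$ is twice the standard one, so the centralizer of $Q_8$ in $G$ is $O(2)$. The group $D'$ preserves the two quaternionic lines of weights $\pm1$ and $\pm3$, so it commutes with a reflection in this $O(2)$. After composing $b$ with that reflection if necessary, we may join $1$ to $b$ by a path $b_t$ that centralizes $Q_8$.

The maps $kQ_8\mapsto b_tkb_t^{-1}J$ form a homotopy $K/Q_8\to G/J$. It starts at the natural map. It ends at a map that factors through the double cover $K/Q_8\to K/D'$, and which is therefore zero on $H_3(\,\cdot\,;\Z/2)$. The lemma follows, since $K/Q_8\to K/I^*$ has odd degree.
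\end{proof}

Let $\mathbb D$ be the upper hemisphere of $S^4\subset\HH\oplus\R$, and put
\[
Y=(G\times\mathbb D)/K,\qquad k\cdot(g,h)=(gk^{-1},kh).
\]
The group $G$ acts on $Y$ from the left, and $I^*$ acts from the right through $\HH$. The map $[g,h]\mapsto gh$ identifies $\partial Y$ with $G$. The space $Y\times_{I^*}J$ consists of two copies of $Y$. Glue their boundaries by the map $[g,a]\mapsto ga\in G$, using the radial collars. The result is a closed smooth manifold $\widetilde X^{11}$ with commuting actions of $G$ and $J$. The isotropy group in $J$ is $I^*$ along the two central orbits $G/K$, and is trivial elsewhere. Set
\[
X^{11}=\widetilde X/J.
\]
This is an orbifold whose singular set $\Sigma=G/K$ is connected and has link $P^3$. By \eqref{eq:double}, it is a closed topological manifold.

\begin{proposition}\label{prop:ks}
We have $\ks(X^{11})\neq0$.
\end{proposition}

\begin{proof}
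For a triangulated closed topological manifold of dimension $n\geq5$, the class $\ks$ is Poincar\'e dual to the sum of the $(n-4)$-simplices, each weighted by the Rokhlin invariant of its link \cite{GS,Mat}. This formula is also the tool used in \cite{GQ}. The Rokhlin invariant of $P^3$ is one. So, using an orbifold triangulation, $\ks(X)$ is dual to $[\Sigma]$. In other words, it is the image of the Thom class in $H^4(X,X\setminus\Sigma;\Z/2)$.

If this image vanished, the Thom class would be the coboundary of a class in $H^3(X\setminus\Sigma;\Z/2)$. That class would evaluate to one on the link of $\Sigma$. But $X\setminus\Sigma$ deformation retracts onto $G/J$, and the link maps to $G/J$ as in Lemma~\ref{lem:link}. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:metric}
There is $\lambda>0$ such that, for every $\varepsilon>0$, the manifold $\widetilde X$ has a $J$-invariant metric with $\sec\geq-\varepsilon$ and $\Ric\geq\lambda$.
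\end{proposition}

\begin{proof}
Let $L=Sp(1)\subset G$ be the standard subgroup with $L\backslash G=S^7$. The group $K$ acts locally freely on $S^7$, since it has no zero weight. Equivalently, $L$ acts locally freely on $G/K$, and hence on $\widetilde X$. The orbifold $B=L\backslash\widetilde X$ is the union of two copies of $B_+=(S^7\times\mathbb D)/K$ along $S^7$. We first construct a metric on $B$.

\smallskip
\emph{The two halves.} Let $g_0$ be the round metric on $S^7$. Let $E_1,E_2,E_3$ be the Killing fields on $S^7$ of an orthonormal basis of $\mathfrak k$, for the metric of curvature one on $K$, and put $\Omega=\sum E_i\otimes E_i$. Fix $R$ so large that the $K$-invariant metric $g_R$ defined by
\[
g_R^{-1}=g_0^{-1}-R^{-2}\Omega
\]
has positive sectional curvature. Give $\mathbb D$ the round metric of radius $R$, and give $B_+$ the quotient metric of $(S^7,g_R)\times\mathbb D$. This metric is $I^*$-invariant and has $\sec\geq0$.

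It also has positive Ricci curvature. To see this, it is enough to show that each horizontal vector $(e_1,e_2)\neq0$ lies in a positively curved horizontal plane. If $e_1\neq0$, use a vector $(e_1',0)$, where $e_1'$ is orthogonal to the $K$-orbit in $S^7$ and independent of $e_1$. If $e_1=0$, choose $e_2'$ independent of $e_2$; by local freeness it extends to a horizontal vector $(e_1',e_2')$. By compactness, $\Ric\geq3\lambda$ on $B_+$ for some $\lambda>0$.

\smallskip
\emph{Gluing.} Let $\rho$ be the distance from $\partial B_+$. Near the boundary the metric is $d\rho^2+g(\rho)$, where
\[
g(\rho)^{-1}=g_R^{-1}+\bigl(R\cos(\rho/R)\bigr)^{-2}\Omega.
\]
Thus $g(0)=g_0$ and $g'(0)=0$. Since $J$ preserves $g_0$, the two halves fit together to give a $J$-invariant metric on $B$. Near the seam it has the form $d\rho^2+g(\rho)$, now with $\rho$ signed, where $g$ is $C^1$ and is smooth on each side up to $\rho=0$.

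Mollify $g$ in $\rho$ with an even nonnegative kernel, and cut off the change with a fixed even function equal to one near $\rho=0$. This preserves $J$-invariance. The curvature tensor is affine in $g''$. All its other ingredients converge uniformly as the kernel concentrates. Near the seam, the new curvature tensor is therefore uniformly close to an average of curvature tensors of the two halves; away from the seam the convergence is smooth. We obtain a smooth $J$-invariant orbifold metric $q$ on $B$ with $\sec\geq-\varepsilon/2$ and $\Ric\geq2\lambda$.

\smallskip
\emph{Lifting.} Choose a $J$-invariant connection form $\omega$ for $\pi:\widetilde X\to B$, and put $h_t=\pi^*q+t^2|\omega|^2$, where $L$ has curvature one. We use the usual curvature formulas for connection metrics, which hold in orbifold charts; compare \cite[Theorem 0.18]{FY} and \cite[Proposition 2.2]{GQ}. Split an $h_t$-orthonormal pair into horizontal and vertical parts $e+U$ and $e'+U'$. Its curvature is
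\[
\langle R_q(e,e')e',e\rangle+t^{-2}|U\wedge U'|^2+O(|U\wedge U'|)+O(t),
\]
with uniform constants. The third term pairs the curvature of $\omega$ with the Lie bracket of the vertical parts, and the second term absorbs it up to $O(t^2)$. Hence $\sec(h_t)\geq-\varepsilon/2-O(t)$. The Ricci tensor has horizontal block $\Ric(q)+O(t^2)$, vertical block $2t^{-2}+O(t^2)$ and mixed block $O(t)$. Any sufficiently small $t$ gives the required metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ks}]
Given $c>0$, apply Proposition~\ref{prop:metric} with $\varepsilon=\lambda/c$ and rescale. This gives a $J$-invariant metric on $\widetilde X$ with $\sec\geq-1$ and $\Ric\geq c$.

Let $F$ be the space of $I^*$-equivariant maps $J\to S^3$. It is a copy of $S^3\times S^3$, on which $J$ acts isometrically and $I^*$ acts freely. So $J$ acts freely on $\widetilde X\times F$, and
\[
M^{17}=(\widetilde X\times F)/J
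\]
is a closed smooth manifold. Give both factors of $F$ the radius $1/j$. For large $j$, the induced metrics on $M^{17}$ satisfy $\sec\geq-1$ and $\Ric\geq c$, and they converge to $\widetilde X/J=X^{11}$. With Proposition~\ref{prop:ks}, this proves the case $n=11$.

For $n\geq13$, multiply both source and limit by a fixed round $S^{n-11}$ with $\Ric\geq c$. The Kirby--Siebenmann class of $X^{11}\times S^{n-11}$ is the pullback of $\ks(X^{11})$, which is nonzero.
\end{proof}

\end{document}
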